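\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\lpG}{{\it lp}G_{2,1}}
\newcommand{\lepM}{{\it lep}M_{2,1}}

\title{Computational asymmetry and distortion: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Birget proved that the computational asymmetry function $\alpha$ of boolean
permutations is polynomially equivalent to a distortion function $\Delta$,
defined from a Schreier graph of the Thompson group $G_{2,1}$. We give a short
proof based on two constructions. To turn a word into a circuit, we let the
generators act on a tape whose contents are never shifted. To turn circuits
for a permutation and its inverse into a word, we join the two circuits into a
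ring and evaluate the ring from two starting points. The proof keeps Birget's
quadratic bound on $\alpha$ in terms of $\Delta$, and it replaces his
fourth-degree bound on $\Delta$ in terms of $\alpha$ by a linear one.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

It is not known whether every permutation of $\{0,1\}^m$ with a small circuit
has an inverse with a small circuit. Birget \cite{Bi} translated this question
into geometric group theory. His main result \cite[Theorem 5.10]{Bi} compares
the worst-case cost $\alpha$ of inversion with a distortion function $\Delta$.
In the form established in \cite[Lemmas 5.11 and 5.12]{Bi}, it says that for
some constant $c$ and all $n$,
\[
 \alpha(n) \ \leq \ c \, \Delta(cn)^2
 \qquad \mbox{and} \qquad
 \Delta(n) \ \leq \ c \, n^4 + c \, \alpha(cn)^4 .
\]
This paper does two things: \\
(1) \ We give a short proof of both inequalities, for all choices of the finite
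sets of generators, with the exponents 4 lowered to 1. No result of \cite{Bi}
is assumed. \\
(2) \ The display in \cite[Theorem 5.10]{Bi} has $\Delta(n)$ in place of
$\Delta(cn)$. This reflects the convention that generators are chosen to make
word-length match circuit size. We give an explicit generating set for which
that form holds too.

\bigskip

\noindent {\bf Overview:} \\
Subsections {\bf 1.1 - 1.3} contain the definitions, and Subsection {\bf 1.4}
discusses earlier work. Section {\bf 2} converts words into circuits.
Section {\bf 3} converts circuits for $f$ and $f^{-1}$ into a word over the
Thompson group. Section {\bf 4} deduces the main theorem. Section {\bf 5} is a
supplement, needed only for point (2).

\subsection{Circuits and computational asymmetry}

Circuits are acyclic. They are built from the gates {\sf and}, {\sf or},
{\sf not} and ${\sf fork}: x \mapsto xx$, and from swappings of two wires.
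Every wire ends at a gate or an output port. As in \cite{Bi}, the {\em size} of
a circuit counts gates, swappings, input ports and output ports, and $C(f)$ is
the least size of a circuit for $f$.

The {\em vertices} of a circuit are its gates and ports. Once an input is
given, each vertex carries one bit; a fork carries the bit that it duplicates.
Except at the input ports, the bit of a vertex is a function of the bits of its
one or two predecessors.

A {\em boolean permutation} is a permutation of $\{0,1\}^m$ for some
$m \geq 1$.

\begin{defn} \
The {\em computational asymmetry function} is
\[ \alpha(n) \ = \ \max\{ C(f^{-1}) : \ f \mbox{ is a boolean permutation}, \
   C(f) \leq n \} , \]
where $\max \varnothing = 0$.
\end{defn}

\subsection{The Thompson group and a Thompson monoid}

We use the standard faithful action on the set $\Omega$ of infinite bit
sequences $z = z_1 z_2 \ldots$ \ A {\em prefix replacement} is a map
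$uz \mapsto \varphi(u) \, z$ of $\Omega$, given by a table $\varphi$ that
assigns a non-empty bitstring to each $u \in \{0,1\}^r$, for some $r \geq 1$.

The Thompson group $G_{2,1}$ consists of the bijective prefix replacements; it
is finitely generated \cite{CFP}. The monoid $\lepM$ consists of the prefix
replacements that have a table $\{0,1\}^r \to \{0,1\}^q$ for some $r,q$. The
group $\lpG$, which lies in both, consists of those that have a boolean
permutation as a table. We use the same letter for a boolean function and for
the prefix replacement it defines.

Let $\tau_{i,j} \in \lpG$ exchange the bits in positions $i$ and $j$, and let
$\tau = \{\tau_{i,j} : 1 \leq i < j\}$. We often use the following fact, which
is proved by placing the bits one at a time:

\smallskip

(R) \ {\it The bits in any $k$ distinct positions can be moved to any $k$
prescribed distinct positions by at most $k$ transpositions, which involve no
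other positions.}

\smallskip

Fix a finite generating set $\Gamma_G = \Gamma_G^{-1}$ of $G_{2,1}$, and a
finite set $\Gamma_M$ such that $\Gamma_M \cup \tau$ generates $\lepM$. (The
four gates form such a set, by the proof of Lemma \ref{layout}.) We write
$|g|_M$ for the word-length of $g$ over $\Gamma_M \cup \tau$. Words act on the
left, and every $\tau_{i,j}$ has length 1. All constants, including those in
$O(.)$, depend only on $\Gamma_G$ and $\Gamma_M$.

\subsection{Distortion}

Let $F$ be the subgroup of $G_{2,1}$ that fixes $0 \, \Omega$ pointwise. The
Schreier graph of $G_{2,1}/F$ has an edge $wF \to \gamma wF$ for each
$w \in G_{2,1}$ and $\gamma \in \Gamma_G \cup \tau$. For $g \in G_{2,1}$ let
$(g)_0$ be the map $0z \mapsto 0 \, g(z)$, $1z \mapsto 1z$. Let $D(g)$ be the
distance from $F$ to $(g)_0 F$ in this graph; it is written $D({\bf 1},g)$ in
\cite{Bi}.

\begin{defn} \
The {\em distortion} of $\lpG$ is
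\[ \Delta(n) \ = \ \max\{ D(g) : \ g \in \lpG, \ |g|_M \leq n \} . \]
\end{defn}

\noindent Two elements lie in the same left coset of $F$ iff they agree on
$0 \, \Omega$. Hence $D(g)$ is the least length of a word $W$ over
$\Gamma_G \cup \tau$ such that
\begin{equation} \label{eqD}
 W(0z) \ = \ 0 \, g(z) \qquad \mbox{for all } z \in \Omega .
\end{equation}
Inverting $W$ shows that $D(g^{-1}) = D(g)$. Nothing else about the Schreier
graph will be needed.

\subsection{Earlier work}

The closest work is \cite{Bi}, and we know of no other proof of its main
theorem.

In \cite{Bi} the bound on $\alpha$ rests on a quadratic distortion theorem for
$\lepM$ inside a monoid of partial maps (Theorem 2.9 there). That theorem uses
four lemmas on prefix codes, a padding of all intermediate strings, and
circuits that perform data-dependent shifts. In Section 2 we move a head
instead of shifting the data, and none of these steps is needed. The
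ingredients are familiar. Elements of $G_{2,1}$ are viewed as stack operations
in \cite{LS,BiEval}. The passage between a moving tape and a moving head is
standard for Turing machines \cite{Ku,BKS}. Our circuit is modeled on the
classical quadratic simulation of Turing machines by circuits \cite{Sa}.

The bound on $\Delta$ is obtained in \cite[Theorems 4.1 and 4.2]{Bi} by making
circuits strictly layered and simulating each layer, with a separate case for
each type of gate. The intermediate values are then erased, once for $f$ and
once for $f^{-1}$. Strictly layered circuits are also used in the later paper
\cite[Theorem 6.4]{BiEval}. The underlying idea, to record a computation and
erase the record by computing backwards, is due to Lecerf \cite{Le} and Bennett
\cite{Be}; its circuit version is due to Toffoli \cite{To}. It is well known
that this method has linear overhead. Section 3 is a rearrangement of it in
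which $f$ and $f^{-1}$ share one record, so that one forward pass and one
backward pass suffice. From \cite{Bi} we borrow the use of the element $\sigma$
as a source of zeros, and the argument for Lemma \ref{layout}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Words vs.\ circuits}

The first lemma is the easy direction. It also lets us disregard swappings when
we build circuits.

\begin{lem} \label{layout} \
If $f$ has a circuit with $s$ vertices then $C(f) \leq 3s$ and $|f|_M = O(s)$.
In particular, there is an integer $\kappa \geq 1$ such that
\begin{equation} \label{eqK}
 |f|_M \ \leq \ \kappa \, C(f) \qquad
 \mbox{for every boolean permutation } f .
\end{equation}
\end{lem}
{\bf Proof.} Go through the gates in topological order. For each gate, move its
inputs to the front by at most two transpositions, and apply the gate there. At
the end, put the outputs in order by (R). The result is a circuit of size
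$\leq 3s$. It is also a word for $f$ of length $\leq 3s$ over the four gates
and $\tau$, and each of the four gates is a fixed word over
$\Gamma_M \cup \tau$. \ \ \ $\Box$

\bigskip

For a finite non-empty set $I$ of positions and a function
$f: \{0,1\}^{|I|} \to \{0,1\}^{|I|}$, let $f_I$ be the map of $\Omega$ that
applies $f$ to the bits in $I$, taken in increasing order of position, and
leaves the other bits alone. Since ports are counted, $|I| \leq C(f)$.

\begin{pro} {\bf (Circuits from words).} \label{tape} \
Let $g \in \lpG$ with $g \neq {\bf 1}$.

\smallskip

\noindent {\rm (1)} \ There are a set $I$ and a boolean permutation $f$ with
$g = f_I$ and $C(f) = O(|g|_M)$.

\smallskip

\noindent {\rm (2)} \ There are a set $I$ and a boolean permutation $f$ with
$g = f_I$ and $C(f) = O(D(g)^2)$.
\end{pro}
{\bf Proof.} We prove both parts at once. In case (1) let
$\gamma_N \ldots \gamma_1$ be a shortest word for $g$ over
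$\Gamma_M \cup \tau$. In case (2) let it be a shortest word over
$\Gamma_G \cup \tau$ that satisfies (\ref{eqD}).

\medskip

\noindent {\it The tape.} Take a tape with cells indexed by ${\mathbb Z}$.
Initially, cell $p \geq 1$ holds $z_p$ and all other cells hold 0. The
{\em current sequence} is read from the head cell to the right. The head starts
at cell 1 in case (1), and at cell 0 in case (2). When the head is at $h$, a
letter is applied to the current sequence as follows.

\smallskip

\noindent $\bullet$ \ The letter $\tau_{i,j}$ exchanges the contents of cells
$h+i-1$ and $h+j-1$.

\noindent $\bullet$ \ Any other letter is one of finitely many, each with a
fixed table $\varphi$ on some $\{0,1\}^r$. It reads $u$ from cells
$h, \ldots, h+r-1$, writes $\varphi(u)$ so that it ends in cell $h+r-1$, and
moves the head to the first cell of $\varphi(u)$.

\smallskip

\noindent So a letter $\gamma$ applied at $h$ reads and writes within a set of
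cells $S(\gamma,h)$ that has bounded cardinality and does not depend on the
tape contents.

Let $H_t$ be the set of possible head positions after $t$ letters, as $z$
varies. In case (1) each letter moves the head by an amount independent of $z$,
so $|H_t| = 1$. In case (2) each letter moves the head by a bounded amount, so
$|H_t| = O(N)$. Thus the number $K$ of pairs $(t,h)$ with $1 \leq t \leq N$ and
$h \in H_{t-1}$ is $N$ in case (1), and $O(N^2)$ in case (2). Let $I$ be the
finite set of cells $p \geq 1$ that lie in $S(\gamma_t,h)$ for one of these
pairs.

The total displacement $d$ of the head depends only on the bits of $z$ in $I$,
and the positive cells outside $I$ never change. Therefore $g(z)_p = z_{p+d}$
for all large $p$. We also have $g(z)_p = z_p$ for all large $p$, because
$g \in \lpG$. Choosing the bits outside $I$ so that $z$ is not eventually
periodic, we get $d = 0$. So at the end, each cell $p \geq 1$ holds $g(z)_p$.
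Hence $g = f_I$, where $f$ sends the initial contents of $I$ to the final
contents. Here $I \neq \varnothing$ since $g \neq {\bf 1}$, and $f$ is
bijective since $g$ is.

\medskip

\noindent {\it The circuit.} Add boolean variables $e_{t,h}$, meaning ``the
head is at $h$ after $t$ letters''. Initially they are all 0, except that
$e_{0,h} = 1$ for the starting cell $h$. For the $K$ pairs $(t,h)$, in order of
increasing $t$, execute the instruction
\begin{quote}
{\it if $e_{t-1,h} = 1$, then apply $\gamma_t$ at $h$ and set $e_{t,h'}$ to
$1$, where $h'$ is the resulting head position.}
\end{quote}
By induction on $t$, exactly one test succeeds for each $t$, namely the one at
the true head position. So these instructions compute $f$.

Each instruction involves a bounded number of cells and variables, known in
advance, so it is a circuit with $O(1)$ vertices. Connect these $K$ circuits in
sequence, with one wire for each cell or variable that occurs. The wires other
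than the cells of $I$ have constant initial values and unwanted final values. A
constant is made from an input bit $x$ as $x \wedge \overline{x}$ or
$x \vee \overline{x}$. An unwanted output $y$ is absorbed into a wanted output
$x$ as $x \vee (y \wedge \overline{y})$. We obtain a circuit for $f$ with
$O(K)$ vertices, and $C(f) = O(K)$ by Lemma \ref{layout}. \ \ \ $\Box$

\bigskip

\noindent {\bf Remark.} One cannot always take $I = \{1, \ldots, m\}$. Indeed,
$\tau_{1,j}$ has word-length 1, whereas $C(\tau_{1,j}) \geq 2j$. For this
reason the inequality $C(f) = O(|f|_M)$ of \cite[Prop.\ 2.4]{Bi} needs a
restriction on the subscripts; compare \cite[Def.\ 3.5]{BiMon}, where the
largest subscript is added to the length of a word. Proposition \ref{tape}
holds for arbitrary subscripts, as the definition of $\Delta$ requires.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reversible representation by a ring of circuits}

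Let $\sigma \in G_{2,1}$ be the map $0z \mapsto 00z$, $10z \mapsto 01z$,
$11z \mapsto 1z$. For a function $\psi: \{0,1\}^j \to \{0,1\}$ with
$j \in \{1,2\}$, let $\sigma_{\psi} \in G_{2,1}$ be $\sigma$ followed by the
involution $a \, b \, u \, z \mapsto a \, (b \oplus \psi(u)) \, u \, z$. Here
$a$ and $b$ are bits, $u \in \{0,1\}^j$, and $\oplus$ is addition modulo 2.
Then
\[ \sigma_{\psi}(0 \, u \, z) \ = \ 0 \ \psi(u) \ u \, z . \]
There are finitely many such $\psi$, so the elements $\sigma_{\psi}$ have
bounded word-length over $\Gamma_G$.

\begin{pro} {\bf (Words from pairs of circuits).} \label{ring} \
Every boolean permutation $f$ satisfies
\[ D(f) \ = \ O\big( C(f) + C(f^{-1}) \big) . \]
\end{pro}
{\bf Proof.} Take minimum-size circuits $C_1$ for $f$ and $C_2$ for $f^{-1}$.
Join them into a ring by identifying, in order, the output ports of each with
the input ports of the other. The ring has $s \leq C(f) + C(f^{-1})$ vertices,
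in four disjoint groups:
\[ X \ \longrightarrow \ \mbox{gates of } C_1 \ \longrightarrow \ Y \
   \longrightarrow \ \mbox{gates of } C_2 \ \longrightarrow \ X . \]
The computation of $C_1$ on $x$ and the computation of $C_2$ on $f(x)$ both put
$x$ on $X$ and $f(x)$ on $Y$. So together they assign one bit to each vertex of
the ring. Let $T(x) \in \{0,1\}^s$ list these bits in a fixed order.

Suppose that the bits of some vertices stand between a leading 0 and a tail
$z$, and that these vertices include the predecessors of a vertex $v$. Then we
can add the bit of $v$ with $O(1)$ letters, chosen independently of $x$ and
$z$. Namely, we move the bits of the predecessors next to the leading 0 by (R),
and apply the appropriate $\sigma_{\psi}$.

Start from $X$, go once around the ring adding every other vertex in this way,
and sort the $s$ bits by (R). This gives a word $A$. Doing the same from $Y$
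gives a word $B$. Both words have length $O(s)$, and for all $x$ and $z$,
\[ A(0 \, x \, z) \ = \ 0 \ T(x) \, z \ = \ B(0 \, f(x) \, z) . \]
Hence $B^{-1}A$ sends $0 \, x \, z$ to $0 \, f(x) \, z$, which is condition
(\ref{eqD}) for $f$. \ \ \ $\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Computational asymmetry and the distortion $\Delta$}

\begin{thm} {\bf (Polynomial equivalence of $\alpha$ and $\Delta$).}
\label{main} \
Let $\kappa \geq 1$ be any integer that satisfies {\rm (\ref{eqK})}. There is a
constant $c \geq 1$ such that for all $n \in {\mathbb N}$,
\[ \alpha(n) \ \leq \ c \, \Delta(\kappa n)^2
   \qquad \mbox{and} \qquad
   \Delta(n) \ \leq \ c \, n + c \, \alpha(cn) . \]
\end{thm}
{\bf Proof.} Since $\alpha(0) = \Delta(0) = 0$, we may assume $n \geq 1$. As
$\alpha$ is non-decreasing, it suffices to combine the next two lemmas.
 \ \ \ $\Box$

\begin{lem} \
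For some constant $c_1$ and all $n \geq 1$: \
$\Delta(n) = O\big(n + \alpha(c_1 n)\big)$.
\end{lem}
{\bf Proof.} Let $g \in \lpG$ with $g \neq {\bf 1}$ and $|g|_M \leq n$. By
Proposition \ref{tape}(1), $g = f_I$ with $|I| \leq C(f) \leq c_1 n$. By (R),
some product $\pi$ of at most $|I|$ transpositions fixes position 1 and moves
the positions $i+1$ ($i \in I$), in order, to $2, \ldots, |I|+1$. If $W$
satisfies (\ref{eqD}) for $f$, then $\pi^{-1} W \pi$ satisfies it for $g$. So
by Proposition \ref{ring},
\[ D(g) \ \leq \ 2 \, |I| + D(f) \ = \ O\big(C(f) + C(f^{-1})\big)
   \ = \ O\big(n + \alpha(c_1 n)\big) . \qquad \Box \]

\begin{lem} \
For all $n \geq 1$: \ $\alpha(n) = O\big(\Delta(\kappa n)^2\big)$.
\end{lem}
{\bf Proof.} Let $g$ be a permutation of $\{0,1\}^m$ with $C(g) \leq n$, so
that $m \leq n$. By (\ref{eqK}) we have
$D(g^{-1}) = D(g) \leq \Delta(\kappa n)$. If $g \neq {\bf 1}$, then Proposition
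\ref{tape}(2) gives $g^{-1} = f_I$ with $C(f) = O(\Delta(\kappa n)^2)$.

For $y \in \{0,1\}^m$, the string $g^{-1}(y)$ consists of the first $m$ bits of
$f_I(y \, 000 \ldots)$. To compute it, take a circuit for $f$ and add identity
wires for the positions $\leq m$ outside $I$. At the positions $> m$ in $I$,
supply the constant 0 and absorb the output, as in Section 2. This yields
\[ C(g^{-1}) \ = \ O\big(n + \Delta(\kappa n)^2\big) , \]
which also holds when $g = {\bf 1}$.

It remains to bound the term $n$. The element
$\rho = \tau_{1,2} \, \tau_{2,3} \ldots \tau_{n,n+1}$ has $|\rho|_M \leq n$,
and it moves each of the first $n+1$ positions. So any expression $\rho = f_I$
has $C(f) \geq |I| > n$. Now Proposition \ref{tape}(2) gives
$n = O(D(\rho)^2) = O(\Delta(\kappa n)^2)$. \ \ \ $\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Generators for which word-length is at most circuit size}

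The constant $\kappa$ converts circuit size into word-length. For an arbitrary
$\Gamma_M$ we keep it, as does \cite[Lemma 5.12]{Bi}. It can be dropped as soon
as $\Gamma_M$ is large enough.

\begin{pro} \
Suppose that $\Gamma_M$ contains all functions $\{0,1\}^r \to \{0,1\}^q$ with
$1 \leq r,q \leq 18$. Then {\rm (\ref{eqK})} holds with $\kappa = 1$.
Consequently, for some constants $c \geq c' \geq 1$ and all
$n \in {\mathbb N}$,
\[ \alpha(n)^{1/2} \ \leq \ c' \, \Delta(n) \ \leq \ c \, n + c \, \alpha(cn)
   \ \leq \ c \, n^4 + c \, \alpha(cn)^4 . \]
\end{pro}
{\bf Proof.} Let $f$ be a permutation of $\{0,1\}^m$. We may assume $m > 18$,
since otherwise $|f|_M \leq 1$. Let a minimum-size circuit for $f$ have $a$
binary gates and $b$ negations, and call these $s = a+b$ gates
{\em operations}. A fork adds a wire and a binary gate removes one, so there
are $a$ forks. Hence $C(f) \geq 2a + b + 2m$. Tracing wires back through forks,
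we regard each operand of an operation as an input or another operation. There
are $2a+b$ operands, counted with repetition.

We visit the inputs and operations with the help of a stack. On visiting $v$,
push all operations for which $v$ was the last unvisited operand. If there are
any, call them the {\em batch} created by $v$. Then pop and visit the top of
the stack, or visit a new input if the stack is empty. This lists all the
operations in a topological order.

Call an operation {\em cheap} if one of its operands is the previous operation
in the list, or is an operand of that operation. Let there be $P$ batches and
$Q$ cheap operations. In a batch created by an operation, the member visited
first is cheap, so $Q \geq P - m$. If an operation $v$ is not the last of its
batch to be visited, then the next operation lies in the same batch or in the
batch created by $v$, and is cheap. So $Q \geq s - P$. Adding these
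inequalities gives $Q \geq (s-m)/2$.

Cut the list into $\beta = \lceil s/6 \rceil$ blocks of at most 6 consecutive
operations. For each block in turn, move to the front its distinct operands
that come from outside the block; there are at most 12. Then apply one
generator that keeps these bits and prepends the values of the block. A cheap
operation saves a transposition unless it begins a block. So this takes at most
$2a + b - Q + \beta$ transpositions and $\beta$ other generators.

Since $f$ is onto, its outputs are $m$ distinct ones among the $m+s$ values now
present. Move them, in order, to the last $m$ of these positions by (R), and
delete the first $s$ bits with $\beta$ generators. As $3\beta \leq (s+5)/2$,
\[ |f|_M \ \leq \ 2a + b - Q + 3\beta + m \ \leq \ 2a + b + \frac{3m+5}{2}
   \ \leq \ C(f) . \]
The last assertion is Theorem \ref{main} with $\kappa = 1$. \ \ \ $\Box$

\end{document}
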